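\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf\normalsize A Sharp and Parameter-Uniform Error Estimate\\
For Filtration and Seismic Acoustics in Elastic Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\parag}[1]{\refstepcounter{section}%
\begin{center}\textbf{\S\thesection. #1}\end{center}}
\newcommand{\sub}[1]{\medskip\textbf{#1}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathbb A}
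\newcommand{\KK}{\mathbb K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T_\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\maketitle
\small
\noindent\textbf{Abstract.} We study small motions of a periodic elastic
skeleton together with a viscous compressible fluid in its connected pores.
Meirmanov found the weak limits of this system as the pore size $\ep$ tends to
zero, under a list of conditions on its six dimensionless parameters. We show
that one two-velocity model with spatially constant coefficients approximates
the system for all values of these parameters. In a smooth domain the
normalized error in the displacement and in the energy norm is at most
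$C\sqrt\ep$, where $C$ does not depend on the parameters. The exponent $1/2$ is
optimal. In convex domains, including the cube, we obtain uniform convergence
with a weaker explicit rate. For the classical Biot system we prove the rate
$\sqrt\ep$ both in smooth domains and in the cube.
\normalsize

\begin{center}\textbf{Introduction}\end{center}

Let an elastic body $\Omega\subset\RR^3$ be pierced by an $\ep$-periodic network
of channels filled with fluid, and let $\chi_s^\ep$ and $\chi_f^\ep$ be the
indicator functions of the solid and the fluid. After linearization the
displacement $w$ satisfies
\begin{equation}\label{model}
\begin{gathered}
\alpha_\tau\rho^\ep\partial_t^2w=\div\mathbb P+F^\ep,\\
\mathbb P=\chi_f^\ep\bigl(\alpha_\mu D\partial_tw+
(\alpha_p+\alpha_\nu\partial_t)\div w\,\mathbb I\bigr)
+\chi_s^\ep\bigl(\alpha_\lambda Dw+\alpha_\eta\div w\,\mathbb I\bigr),
\end{gathered}
\end{equation}
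where $D$ is the symmetric gradient. The six parameters $\alpha$ measure
inertia, the two viscosities, the stiffness of the fluid and the two elastic
moduli. In applications they differ from one another, and from powers of $\ep$,
by many orders of magnitude.

For a rigid skeleton, homogenization gives Darcy's law (Sanchez-Palencia and
Tartar \cite{SP}). For an elastic skeleton and $\alpha_\mu\sim\ep^2$ it gives
Biot's system \cite{Biot}. This was found formally by Burridge and Keller
\cite{BK} and proved in \cite{Ng,CFGM}. Fixed parameters lead to
viscoelasticity \cite{GM}. Meirmanov \cite{Me} let all six parameters vary with
$\ep$ and classified the limits in a cube. Among his hypotheses are that
$\alpha_\lambda$, $\alpha_p$ stay away from zero and that $\alpha_\mu$,
$\alpha_\nu$ stay bounded. He treated further regimes later, for example in
\cite{Me2}. These theorems come from compactness arguments. They give no error
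bound, so they do not say which limit system describes a medium with given
values of $\ep$ and the $\alpha$'s.

Rates are known for related problems. For a rigid skeleton the sharp rate
$\sqrt\ep$ was proved by Shen \cite{Sh}, for unsteady flow by Wang, Xu and Zhang
\cite{WXZ}, and for Lipschitz cells and $H^1$ data by Lozinski \cite{Lo}, where
further references can be found. Fu and Jing \cite{FJ} obtained rates uniform in
one contrast parameter for elliptic systems with inclusions, and B.~Wang
\cite{Wa} treated a stationary Lam\'e--Stokes system. Operator estimates for
high-contrast problems in the whole space are given in \cite{CC,CKS}. We know of
no error estimate for \eqref{model} with connected pores in a bounded domain,
even in Biot's scaling.

Here we give one homogenized model and one estimate for all values of the six
parameters. The interface is only Lipschitz, and $\partial\Omega$ may cut the
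cells arbitrarily. The proof first bounds the error by the $L^2$ modulus of
continuity of the homogenized solution. The main difficulty is then to estimate
this modulus, because the homogenized solution can have several boundary layers
of unrelated widths. We overcome it by a maximum principle for systems of
ordinary differential equations with arbitrary length scales (Lemma \ref{ode}).

Several ingredients are borrowed. The use of one macroscopic field for each
connected phase goes back to multicomponent homogenization \cite{Pa}. Errors are
measured by periodic unfolding \cite{CDG}. The operators of Section 3.4 are
compactly supported variants of Steklov smoothing \cite{ZP} and of the two-scale
transform of \cite{We,CKS}. Regularity by inward shifts is Savar\'e's method
\cite{Sa}, which we adapt in \S6 to non-Hermitian forms.

The results have the following limits. We do not treat isolated pores, and we do
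not estimate the second approximation for an almost rigid skeleton
\cite[Theorem 2.3 (II)]{Me}. The rates require forces that are smooth in time
and start from rest. Whether $\sqrt\ep$ holds in the cube for all parameters is
left open.

\parag{Models $\mathbf B^\ep$, $\mathbf H^\ep$ and Biot's model}

\textbf{1.1. Geometry of porous space.} Throughout, $0<\ep\le1/2$.

\begin{assumption}
The sets $E_s,E_f\subset\RR^3$ are disjoint, open, connected and
$\mathbb Z^3$-periodic. They lie on the two sides of a common Lipschitz
boundary and together with it fill $\RR^3$. The domain $\Omega$ is bounded, and
it is either smooth ($C^\infty$) or convex.
\end{assumption}

Let $Y=\RR^3/\mathbb Z^3$. For $i\in\{s,f\}$ let $Y_i\subset Y$ be the image of
$E_i$, with indicator $\chi_i$ and measure $m_i$. Put
\[
\av w_i=\frac1{m_i}\int_{Y_i}w\,dy,\qquad \Pi w=\chi_s\av w_s+\chi_f\av w_f .
\]
A pair $c=(c_s,c_f)$ is identified with the function $\chi_s(y)c_s+\chi_f(y)c_f$,
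and $c^\ep$ is its value at $y=x/\ep$. The density $\rho=(\rho_s,\rho_f)$ is a
fixed positive pair. The force is a pair $F=(F_s,F_f)$ of functions of $(x,t)$.
In \cite{Me} it is $\rho$ times a single function.

\sub{1.2. Generalized solutions in model $\mathbf B^\ep$.} As in \cite{Me},
model $\mathbf B^\ep$ is system \eqref{model} with zero initial data and
$w=0$ on $\partial\Omega$. The only conditions on the parameters are
\begin{equation}\label{par}
\alpha_\lambda,\alpha_\mu>0,\qquad
\alpha_\tau,\alpha_\nu,\alpha_p,\alpha_\eta\ge0 .
\end{equation}
Introduce the pairs $a=(\alpha_\lambda,\alpha_\mu)$ and
$b=(\alpha_\eta,\alpha_p+\alpha_\nu)$. For a vector $w$ and a symmetric matrix
$S$ put
\[
G[w,S]=\bigl(\sqrt{\alpha_\tau\rho}\,w,\ \sqrt a\,S,\ \sqrt b\,\tr S\bigr),
\qquad \cG_\ep w=G[w,Dw]\big|_{y=x/\ep}.
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the complex $L^2$ product and norm
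over $\RR^3$ or $\RR^3\times Y$. Solutions are extended by zero to
$x\notin\Omega$. Thus $\|\cG_\ep w\|$ is the energy norm.

Let $\cW^k(X)$ be the space of functions in $H^k(0,T;X)$ whose derivatives of
order less than $k$ vanish at $t=0$. We extend the force boundedly to $t>T$ and
take the Laplace transform, with dual variable $z$, $\Re z\ge1$. Transforms are
denoted by the same letters. Model $\mathbf B^\ep$ becomes
\begin{equation}\label{micro}
w^\ep\in H^1_0(\Omega),\qquad
(Z^\ep\cG_\ep w^\ep,\cG_\ep\psi)=(F^\ep,\psi)\quad\text{for all }\psi\in H^1_0(\Omega),
\end{equation}
where $Z_s=\operatorname{diag}(z^2,1,1)$ and
$Z_f=\operatorname{diag}\bigl(z^2,z,(\alpha_p+z\alpha_\nu)/b_f\bigr)$. The last
entry is $1$ if $b_f=0$. Every diagonal entry $\zeta$ of $Z$ satisfies
\begin{equation}\label{Z}
\Re(\bar z\zeta)\ge1,\qquad 1\le|\zeta|\le|z|^2,\qquad
|\arg(\zeta/z)|\le|\arg z| .
\end{equation}
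In each model, the generalized solution is the inverse Laplace transform of the
solution of the transformed problem.

\sub{1.3. The homogenized model $\mathbf H^\ep$.} For $w=w(x,y)$ put
\[
\cE w=\ep^{-1}D_yw+D_x\Pi w,\qquad \cG w=G[w,\cE w],
\]
and let $\mathcal V=\{w\in L^2(\Omega;H^1(Y)):\av w_s,\av w_f\in H^1_0(\Omega)\}$.
Model $\mathbf H^\ep$ is the problem
\begin{equation}\label{hom}
w\in\mathcal V,\qquad (Z\cG w,\cG\Psi)=(F,\Psi)\quad\text{for all }\Psi\in\mathcal V .
\end{equation}
Only the two phase averages are differentiated in $x$. We show in Section 5.1
that \eqref{hom} splits into cell problems on $Y$ and a second-order system of
six equations for $\av w_s,\av w_f$ with constant coefficients. The number $\ep$
enters only as a parameter of the cell problems.

\sub{1.4. Biot's model.} By \emph{Biot's scaling} we mean that
$\alpha_\mu=\mu_1\ep^2$, where $\mu_1>0$ and the other five parameters are
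fixed, and $\alpha_p>0$. Consider triples
\[
u_s\in H^1_0(\Omega),\qquad U\in L^2(\Omega;H^1(Y_s)),\qquad
W\in L^2(\Omega;H^1_0(Y_f))
\]
such that $\av U_s=0$, $\div_yW=0$, and $u_f=u_s+\av W_f$ has divergence in
$L^2(\Omega)$ and zero normal trace. Put
\begin{equation}\label{G0}
\begin{gathered}
\vartheta=\div u_f-m_f^{-1}\int_{Y_s}\div_yU\,dy,\\
\cG^0=\chi_sG[u_s,Du_s+D_yU]+
\chi_f\bigl(\sqrt{\alpha_\tau\rho_f}(u_s+W),\sqrt{\mu_1}D_yW,\sqrt{b_f}\,\vartheta\bigr).
\end{gathered}
\end{equation}
Biot's model asks for a triple such that, for every test triple,
\begin{equation}\label{biot}
\bigl(Z\cG^0(u_s,U,W),\cG^0(u_s',U',W')\bigr)=(F,u_s'+W').
\end{equation}
This is the two-scale variational form of Biot's equations, compare
\cite[Theorem 2.2 (II)]{Me}. For its solution we write $w^0=u_s+W$ and
$g^0=\cG^0(u_s,U,W)$.

\parag{Formulation of the main results}

Let $a_+$ and $a_-$ be the larger and the smaller of $\alpha_\lambda,\alpha_\mu$,
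and put
\[
\Lambda=\alpha_\tau+\min\{a_+,\ \ep^{-2}a_-\}.
\]
Let $\|\cdot\|_{(j)}$ be the norm of $H^j(0,T;L^2)$, $j=0,1,\dots$ Unless stated
otherwise, constants $C,c>0$ depend only on $\Omega$, $E_s$, $\rho$, $T$ and $j$.
\emph{They do not depend on $\ep$ or on the six parameters.} The letter $k$ in
the theorems denotes an absolute integer.

\begin{theorem}\label{T1}
Let \eqref{par} hold and let $F\in\cW^{j+1}(L^2(\Omega))$. Then models
$\mathbf B^\ep$ and $\mathbf H^\ep$ have unique generalized solutions $w^\ep$ and
$w$, and
\[
\Lambda\bigl(\|w^\ep\|_{(j)}+\|w\|_{(j)}\bigr)+
\sqrt\Lambda\bigl(\|\cG_\ep w^\ep\|_{(j)}+\|\cG w\|_{(j)}\bigr)
\le C\|F\|_{\cW^{j+1}(L^2)} .
\]
\end{theorem}

The unfolding operator $\cT\psi(x,y)=\psi(\ep[x/\ep]+\ep y)$, $y\in[0,1)^3$, is
an isometry of $L^2(\RR^3)$ into $L^2(\RR^3\times Y)$. We normalize the error as
in Theorem \ref{T1}:
\[
\mathrm{Err}_j=\Lambda\|\cT w^\ep-w\|_{(j)}+
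\sqrt\Lambda\,\|\cT\cG_\ep w^\ep-\cG w\|_{(j)} .
\]
The next theorem is the main result.

\begin{theorem}\label{T2}
Let $\Omega$ be smooth. For all $\ep$ and all parameters \eqref{par},
\[
\mathrm{Err}_j\le C\sqrt\ep\,\|F\|_{\cW^{j+k}(H^1(\Omega))}.
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\Omega$ be convex.

\textbf{(I)} For all parameters \eqref{par} and every integer $n\ge1$,
\[
\mathrm{Err}_j\le C_n|\ln\ep|^{-n}\|F\|_{\cW^{j+k+n}(H^1(\Omega))}.
\]

\textbf{(II)} If $\alpha_\tau\le L\min\{a_+,\ep^{-3/2}a_-\}$ and $0<\beta<1/4$, then
\[
\mathrm{Err}_j\le C_{L,\beta}\,\ep^\beta\|F\|_{\cW^{j+k}(H^1(\Omega))}.
\]
\end{theorem}

Part (II) includes the viscoelastic regime of \cite[Theorem 2.4]{Me}. Smooth
forces vanishing near $t=0$ are dense in $\cW^1(L^2(\Omega))$, so the three
theorems give the following statement.

\begin{corollary}
For every $F\in\cW^1(L^2(\Omega))$, the supremum of $\mathrm{Err}_0$ over all
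parameters \eqref{par} tends to zero as $\ep\to0$.
\end{corollary}

In the regimes of \cite[Theorems 2.2--2.4]{Me}, $\Lambda$ has the order of $1$ or
of $\alpha_\mu\ep^{-2}$, which is the normalizing factor used there. Hence, for
connected pores and these forces, the leading-order limits found there are
limits of the single model $\mathbf H^\ep$. In Biot's scaling the estimate
holds for the limit system itself.

\begin{theorem}\label{T4}
Let $\Omega$ be smooth or let $\Omega=(0,1)^3$. In Biot's scaling,
\[
\|\cT w^\ep-w^0\|_{(j)}+\|\cT\cG_\ep w^\ep-g^0\|_{(j)}
\le C\sqrt\ep\,\|F\|_{\cW^{j+k}(H^1(\Omega))},
\]
where $C$ also depends on $\mu_1$ and the five fixed parameters.
\end{theorem}

\begin{theorem}\label{T5}
Let $\Omega$ be the unit ball. Each of the following holds for some smooth
force, vanishing near $t=0$ and independent of $\ep$, and for all small $\ep$.

\textbf{(I)} The supremum of $\mathrm{Err}_0$ over \eqref{par} is at least
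$c\sqrt\ep$.

\textbf{(II)} In Biot's scaling with $\alpha_\tau=0$, the function $w^0$ is
smooth in $x\in\overline\Omega$ and
$\|w^\ep-w^0(x,x/\ep,t)\|_{L^2(\Omega\times(0,T))}\ge c\sqrt\ep$.
\end{theorem}

\parag{Preliminaries}

\textbf{3.1. Moduli of continuity.} Let $\phi$ be the convolution of the
indicator of $(-\frac12,\frac12)^3$ with an even nonnegative mollifier of small
support. Then $\sum_{n\in\mathbb Z^3}\phi(\cdot+n)=1$. The Fourier transform
$\hat\phi$ vanishes on $2\pi\mathbb Z^3\setminus\{0\}$ and is at least $c$ on
$[-\pi,\pi]^3$. Put $\phi_\ep=\ep^{-3}\phi(\cdot/\ep)$.

For a function $g$ of $x\in\RR^3$ with values in a Hilbert space let
\[
\omega(g,h)=\sup_{|\xi|\le h}\|g(\cdot+\xi)-g\| .
\]
We use the standard inequalities $\omega(g,Lh)\le(L+1)\omega(g,h)$ and
\begin{equation}\label{mod}
\|\phi_\ep*g-g\|+\ep\|\nabla\phi_\ep*g\|\le C\omega(g,\ep),\qquad
\|g\circ\Phi-g\|\le C\omega(g,h).
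\end{equation}
Here $\Phi$ is uniformly bi-Lipschitz and $|\Phi(x)-x|\le h$. To get the last
inequality, compare both $g(\Phi(x))$ and $g(x)$ with $g(x')$ and average over
$|x'-x|<h$. The extension by zero of $g\in H^1(\Omega)$ satisfies
$\omega(g,h)\le C\sqrt h\|g\|_{H^1(\Omega)}$.

\sub{3.2. Korn's inequalities on a phase.} Let $\xi\odot W$ be the symmetric part
of $\xi\otimes W$.

\begin{lemma}\label{korn}
For $W\in H^1(Y_i)$, a symmetric matrix $S$ and $\xi\in[-\pi,\pi]^3$,
\begin{align}
|S|+\|W-\av W_i\|_{H^1(Y_i)}&\le C\|S+D_yW\|_{Y_i},\label{K1}\\
|\xi|\,\|W\|_{Y_i}+\|W-\av W_i\|_{Y_i}&\le C\|D_yW+\ii\xi\odot W\|_{Y_i}.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
By Korn's second inequality and compactness, for \eqref{K1} it suffices to
consider $S+D_yW=0$. Then $Sy+W$ is a rigid motion on the connected set $E_i$.
So $W$ is affine and periodic, hence constant, and $S=0$.

For small $|\xi|$, apply \eqref{K1} with $S=\ii\xi\odot\av W_i$, use
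$|S|\ge|\xi||\av W_i|/\sqrt2$, and absorb $|\xi|\|W-\av W_i\|$. If \eqref{K2}
failed for the remaining $\xi$, compactness would give $W\ne0$ and $\xi\ne0$ for
which $e^{\ii\xi\cdot y}W$ is a rigid motion on $E_i$. This motion is bounded,
hence constant, which contradicts the periodicity of $W$.
\end{proof}

\textbf{3.3. The divergence equation.}

\begin{lemma}\label{bog}
\textbf{1.} For each $R$, the equation $\div v=h$, where $h\in L^2(E_i)$ has zero
integral and vanishes for $|y|>R$, has a bounded linear solution operator with
values in $H^1_0(E_i\cap\{|y|<R'\})$ for some $R'$.

\textbf{2.} There is a matrix $V_i\in H^1_0(Y_i)$ with solenoidal columns and
$\av{V_i}_i=\mathbb I$.

\textbf{3.} There is a linear operator $\cB$ on $\{h\in L^2(Y):\Pi h=0\}$ such that
$\div\cB h=h$, $\Pi\cB h=0$, $\chi_i\cB h\in H^1_0(Y_i)$ and
$\|\cB h\|_{H^1(Y_i)}\le C\|h\|_{Y_i}$.
\end{lemma}

\begin{proof}
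The set $E_i\cap\{|y|\le R\}$ lies in a connected finite union $O\subset E_i$ of
bounded Lipschitz domains. By Bogovskii's theorem \cite[Section III.3]{Ga}, the
divergence maps $H^1_0(O)$ onto the functions in $L^2(O)$ with zero mean. This
proves 1.

If $h$ is periodic with zero mean on $Y_i$, apply part 1 to $\phi h$ and sum the
integer translates of the solution. This gives a bounded right inverse of the
divergence on $H^1_0(Y_i)$. By the closed range theorem, a vector $\xi$
orthogonal to the means of all solenoidal fields in $H^1_0(Y_i)$ is the gradient
of a periodic function on $E_i$. Since $E_i$ is connected, $\xi=0$. This proves 2.
For 3, subtract from the right inverse $V_i$ times its mean.
\end{proof}

\textbf{3.4. Smooth folding and unfolding.} Put
\begin{align*}
\cF g(x)&=\int\phi_\ep(x-x')\,g(x',x/\ep)\,dx',\\
\cU\psi(x,y)&=\sum_{n\in\mathbb Z^3}\phi(n+y-x/\ep)\,\psi(\ep(n+y)).
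\end{align*}
These operators are mutually adjoint contractions in $L^2$. They commute with
multiplication by periodic functions, intertwine $\nabla$ with
$\nabla_x+\ep^{-1}\nabla_y$, and enlarge supports in $x$ by at most $C\ep$.
The value $\cT\cF g(x,y)$ is an average of $g(x',y)$ over $|x'-x|\le C\ep$ with
density at most $C\ep^{-3}$. Therefore
\begin{equation}\label{TF}
\|\cT\cF g-g\|\le C\omega(g,\ep).
\end{equation}

\begin{lemma}\label{fold}
\textbf{1.} Let $\psi\in H^1(\RR^3)$, $\Psi=\cU\psi$ and
$\tilde\Psi=(1-\Pi)\Psi$. Then $\|\psi\|\le C\|\Psi\|$,
$\ep\|\nabla_x\Psi\|\le C\|\psi\|$, and
\begin{equation}\label{U}
\|\chi_i\tilde\Psi\|+\ep\|\chi_i\nabla_x\tilde\Psi\|\le C\ep\|\chi_i^\ep D\psi\|.
\end{equation}

\textbf{2.} Let $h\in L^2(\RR^3\times Y)$ and $\Pi h=0$. There is
$\cB_\ep h\in H^1(\RR^3)$, supported within $C\ep$ of the $x$-support of $h$, with
\[
\div\cB_\ep h=\cF h,\qquad
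\|\chi_i^\ep\cB_\ep h\|+\ep\|\chi_i^\ep\nabla\cB_\ep h\|\le C\ep\|\chi_ih\| .
\]
\end{lemma}

\begin{proof}
By scaling we may take $\ep=1$. The Fourier transform of $\Psi$ in $x$ is
$\hat\phi(\xi)\psi_\xi$, where
$\psi_\xi(y)=\sum_ne^{-\ii\xi\cdot(n+y)}\psi(n+y)$. We have
\[
(D\psi)_\xi=D_y\psi_\xi+\ii\xi\odot\psi_\xi,\qquad
\int_{[-\pi,\pi]^3}\|\psi_\xi\|_{Y_i}^2\,d\xi=(2\pi)^3\|\chi_i\psi\|^2,
\]
and $|\psi_\xi|$ is $2\pi$-periodic in $\xi$. The first two inequalities follow.
For \eqref{U}, use the second term of \eqref{K2} when $\xi\in[-\pi,\pi]^3$. When
$\xi=\xi_0+2\pi n$ with $\xi_0\in[-\pi,\pi]^3$ and $n\ne0$, use
$|\hat\phi(\xi)|\le C|\xi_0||n|^{-3}$ and the first term of \eqref{K2} at $\xi_0$.

For part 2, split the integral defining $\cF h$ into the integrals $h_n$ over the
cubes $x'\in n+[0,1)^3$. Each $h_n$ is supported in a ball of fixed radius about
$n$. Its integral over $E_i$ is zero, because $\sum\phi(\cdot+n)=1$ and
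$\Pi h=0$. Also $\sum\|\chi_ih_n\|^2\le C\|\chi_ih\|^2$. Apply part 1 of Lemma
\ref{bog} to each $\chi_ih_n$ and add the results, whose supports have bounded
overlap.
\end{proof}

\textbf{3.5. Some notation.} In \S\S5--7 we fix $z$ with $\Re z=1$, and the
letter $t$ no longer denotes time. By $K$ we denote quantities $C|z|^k$, where
$C$ and the absolute exponent $k$ may change from line to line. By Plancherel's
theorem, a factor $K$ costs $k$ time derivatives of the force. We extend $F$
boundedly to $H^1(\RR^3)$ and put $\cN=\Lambda^{-1/2}\|F\|_{H^1}$. All functions
of $x$ below are supported in one fixed ball. In the error estimates we may
assume that $\ep$ is small, since otherwise they follow from the a priori bounds.

\parag{Proof of Theorem \ref{T1}}

Let $w\in L^2(\RR^3;H^1(Y))$ and $\Pi w\in H^1(\RR^3)$. Apply \eqref{K1} at each
$x$, then Korn's inequality in $x$ and Poincar\'e's inequality on $Y$. For either
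$i$ this gives
\begin{equation}\label{cell}
\|\sqrt a\,\nabla_x\Pi w\|+\frac1\ep\|\sqrt a\,(1-\Pi)w\|
+\frac{\sqrt{a_-}}\ep\|w-\av w_i\|_{L^2(\RR^3;H^1(Y))}\le C\|\sqrt a\,\cE w\|.
\end{equation}
Choose $i$ with $a_i=a_+$ and use Friedrichs' inequality for $\av w_i$. We get
\begin{equation}\label{F0}
\min\{a_+,\ep^{-2}a_-\}\|w\|^2\le C\|\sqrt a\,\cE w\|^2 .
\end{equation}
For $\Psi=\cU\psi$ we have $\cE\Psi=\cU D\psi-D_x\tilde\Psi$. So
$\|\sqrt a\,\cE\Psi\|\le C\|\sqrt{a^\ep}D\psi\|$ by \eqref{U}. Since
$\|\psi\|\le C\|\Psi\|$, we conclude that
\begin{equation}\label{F}
\sqrt\Lambda\,\|w\|\le C\|\cG w\|,\qquad\sqrt\Lambda\,\|\psi\|\le C\|\cG_\ep\psi\|.
\end{equation}
After multiplication by $\bar z$, the forms in \eqref{micro} and \eqref{hom} are
coercive by \eqref{Z}. Hence both problems have unique solutions, analytic in
$z$. Moreover $\|\cG w\|^2\le|z|\|F\|\|w\|$, so
\begin{equation}\label{apr}
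\Lambda\|w\|+\sqrt\Lambda\,\|\cG w\|\le C|z|\,\|F\| .
\end{equation}
This holds for any $F\in L^2(\Omega\times Y)$, and the same bound holds for
$w^\ep$ in terms of $F^\ep$. By the Paley--Wiener theorem the inverse transforms
are causal, so on $(0,T)$ they do not depend on the extension of $F$ to $t>T$.
Plancherel's theorem gives the estimate. \qed

\parag{Proof of Theorem \ref{T2}}

Sections 5.1 and 5.2 apply to both smooth and convex domains.

\sub{5.1. Micro- and macroscopic equations.} Let $J=(u,S)$ consist of a pair of
vectors and a pair of symmetric matrices. For $W\in H^1(Y)$ with $\Pi W=u$ put
\[
G_J[W]=G[W,\ep^{-1}D_yW+S],\qquad |J|_*=\min_{\Pi W=u}\|G_J[W]\|_Y .
\]
Let $W_J$ be the solution of the cell problem
\[
\Pi W_J=u,\qquad (ZG_J[W_J],G_0[W'])_Y=0\quad\text{whenever }\Pi W'=0,
\]
and put $NJ=G_J[W_J]$. The problem is uniquely solvable by \eqref{K1}. For every
$W'$ admissible for $J'$ we have
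\begin{equation}\label{cea}
(ZNJ,G_{J'}[W'])_Y=(ZNJ,NJ')_Y,\qquad |J|_*\le\|NJ\|_Y\le|z|^3|J|_* .
\end{equation}
The upper bound follows from the identity with $J'=J$ and from \eqref{Z}.

For a pair $v(x)$ write $Jv=(v,Dv)$. Let $w$ solve \eqref{hom}, and put $u=\Pi w$
and $g=\cG w$. Test functions with $\Pi\Psi=0$ show that $w=W_{Ju}$ and $g=NJu$.
The macroscopic system is
\begin{equation}\label{macro}
(ZNJu,NJv)=(F,v)\quad\text{for all pairs }v\in H^1_0(\Omega).
\end{equation}

We let real symmetric nonnegative $2\times2$ matrices act on the phase index of a
pair. Define such matrices $M_0,M_1$ by
\[
|M_1u|^2=\sum_ia_i|u_i|^2,\qquad
|M_0u|^2=\alpha_\tau|u|^2+\ep^{-2}a_-|u_s-u_f|^2+|M_1u|^2 .
\]
Then $|M_0u|\ge|M_1u|$ and $|M_0u|\ge c\sqrt\Lambda|u|$. For a pair of scalars
$d$ define $M_2$ by $|M_2d|=|(0,d\,\mathbb I/3)|_*$.

\begin{lemma}\label{struct}
The quantities $|J|_*^2+|M_1u|^2$ and $|M_0u|^2+|M_1S|^2+|M_2\tr S|^2$ are
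bounded by constant multiples of each other.
\end{lemma}

\begin{proof}
Put $Q^2=\alpha_\tau|u|^2+\ep^{-2}a_-|u_s-u_f|^2+|M_1S|^2$. As in \eqref{cell},
inequality \eqref{K1} gives $Q\le C|J|_*$. Let $S^\circ$ be the trace-free part
of $S$. Let $i$ be a phase with $a_i=a_-$ and let $l$ be the other phase. The
field $W=u_l+V_i(u_i-u_l)$ is solenoidal, is constant on $Y_l$, and has
$\Pi W=u$. Hence $|(u,S^\circ)|_*\le CQ$. Now apply the triangle inequality in
both directions to $J=(u,S^\circ)+(0,\tr S\,\mathbb I/3)$.
\end{proof}

Put
\[
\cH v=(M_0v,\ M_1\nabla v,\ M_2\div v).
\]
By Lemma \ref{struct} and the inequalities of Korn and Friedrichs, every
$v\in H^1(\RR^3)$ with support in the fixed ball satisfies
\begin{equation}\label{equiv}
\|\cH v\|\le C\bigl\||Jv|_*\bigr\|\le C\|NJv\|\le K\|\cH v\| .
\end{equation}
In particular $\|\cH u\|\le K\cN$. Applying \eqref{equiv} to differences, we see
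that $\omega(g,h)$ and $\omega(\cH u,h)$ agree up to a factor $K$ for $h\le1$.
There is also a constant matrix $\A_0$ with $|\A_0|\le K$ such that, pointwise,
$(ZNJu,NJv)_Y=\A_0\cH u\cdot\overline{\cH v}$.

\sub{5.2. Reduction to a modulus of continuity.} Choose
$X\in C_0^\infty(\RR^3)$ equal to the outward normal on $\partial\Omega$ if
$\Omega$ is smooth. If $\Omega$ is convex, let $X=x-x_0$ near $\overline\Omega$
for some $x_0\in\Omega$. For small $t>0$ put $\Phi_t(x)=x+tX(x)$ and define the
Piola transform
\[
P_tv=\det(\nabla\Phi_t)(\nabla\Phi_t)^{-1}\,v\circ\Phi_t .
\]
If $v$ is supported within $ct$ of $\Omega$, then $P_tv$ is supported in $\Omega$
at distance at least $ct$ from $\partial\Omega$. Since
$\div P_tv=\det(\nabla\Phi_t)(\div v)\circ\Phi_t$ and $|M_1v|\le|M_0v|$,
\begin{equation}\label{piola}
\|\cH P_tv-(\cH v)\circ\Phi_t\|\le Ct\|\cH v\| .
\end{equation}

\begin{lemma}\label{red}
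With $\delta=\omega(g,\ep)+\ep\cN$,
\[
\sqrt\Lambda\,\|\cT w^\ep-w\|+\|\cT\cG_\ep w^\ep-g\|\le K\delta .
\]
\end{lemma}

\begin{proof}
Let $t=C\ep$ with a sufficiently large $C$.

a) \emph{Test functions that cross the boundary.} For any pair
$v\in H^1(\RR^3)$,
\[
(Zg,NJv)-(F,v)=(\Theta,\cH v),\qquad
\Theta=\A_0\cH u-\bigl(M_0^{-1}(m_sF_s,m_fF_f),0,0\bigr).
\]
Here $\omega(\Theta,\ep)+\ep\|\Theta\|\le K\delta$. If $v$ is supported within
$ct$ of $\Omega$, then $(\Theta,\cH P_tv)=0$ by \eqref{macro}. Subtract this, use
\eqref{piola}, and move $\Phi_t$ onto $\Theta$ by a change of variables. By
\eqref{mod},
\begin{equation}\label{cross}
|(Zg,NJv)-(F,v)|\le K\delta\|\cH v\| .
\end{equation}

b) \emph{An approximate solution.} Put $u^*=\phi_\ep*P_tu$, $w^*=W_{Ju^*}$ and
$g^*=\cG w^*$. By \eqref{mod}, \eqref{equiv} and \eqref{piola},
\begin{equation}\label{star}
\|g^*-g\|+\ep\|\nabla_xg^*\|\le K\delta .
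\end{equation}
Let $\tilde w=(1-\Pi)w^*$. Applying \eqref{cell} and \eqref{F} to
$\nabla_xw^*$ and to $w^*-w$, we find
\begin{equation}\label{star2}
\|\sqrt a\,\nabla_x\tilde w\|+\sqrt\Lambda\bigl(\ep\|\nabla_xw^*\|+\|w^*-w\|\bigr)
\le K\delta .
\end{equation}
Define $w^a=\cF w^*-\cB_\ep\div_x\tilde w$. By the choice of $t$ it belongs to
$H^1_0(\Omega)$. The matrix
\[
Dw^a-\cF\cE w^*=\cF D_x\tilde w-D\cB_\ep\div_x\tilde w
\]
has zero trace, so the bulk moduli $b$ contribute no error. Lemma \ref{fold} and
\eqref{star2} give
\begin{equation}\label{wa}
\|\cG_\ep w^a-\cF g^*\|+\sqrt\Lambda\,\|w^a-\cF w^*\|\le K\delta .
\end{equation}

c) \emph{The residual.} For $\psi\in H^1_0(\Omega)$ put $\Psi=\cU\psi$,
$v=\Pi\Psi$ and $\Psi'=\Psi+\ep\cB\div_x\tilde\Psi$. Then $\Pi\Psi'=v$, and the
matrix
\[
\cE\Psi'-\cU D\psi=D_y\cB\div_x\tilde\Psi-D_x\tilde\Psi
\]
again has zero trace. Hence
$\cG\Psi'=\cU\cG_\ep\psi+\ep\sum_l\partial_{x_l}r_l$, where
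\[
r_l=\Bigl(\sqrt{\alpha_\tau\rho}\,\cB\tilde\Psi_l,\ \
\ep^{-1}\sqrt a\,(D_y\cB\tilde\Psi_l-\mathbf e_l\odot\tilde\Psi),\ \ 0\Bigr).
\]
By Lemma \ref{fold}, $\|r_l\|+\ep\|\nabla_xr_l\|\le C\|\cG_\ep\psi\|$. Together
with \eqref{equiv} this gives $\|\cH v\|\le C\|\cG\Psi'\|\le C\|\cG_\ep\psi\|$.

Let $\approx$ denote equality up to $K\delta\|\cG_\ep\psi\|$. Then
\begin{align*}
(Z^\ep\cG_\ep w^a,\cG_\ep\psi)&\approx(Zg^*,\cU\cG_\ep\psi)
\approx(Zg^*,\cG\Psi')\approx(Zg,\cG\Psi')\\
&=(Zg,NJv)\approx(F,v)=(\cF F,\psi)\approx(F^\ep,\psi).
\end{align*}
The first line uses \eqref{wa}, an integration by parts in $x$, and
\eqref{star}. The second uses \eqref{cea}, \eqref{cross}, the bound
$\|\cF F-F^\ep\|\le C\ep\|F\|_{H^1}$, and \eqref{F}.

Subtract \eqref{micro} and take $\psi=w^\ep-w^a$. By \eqref{Z} and \eqref{F},
$\|\cG_\ep\psi\|+\sqrt\Lambda\|\psi\|\le K\delta$. The lemma now follows from
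\eqref{TF} and \eqref{star}--\eqref{wa}.
\end{proof}

\textbf{5.3. A one-dimensional lemma.}

\begin{lemma}\label{ode}
Let $e_1\ge\dots\ge e_n>0$, and let $\A$ be a $2n\times2n$ matrix with
$\Re\A\xi\cdot\bar\xi\ge|\xi|^2$ and $|\A|\le\kappa$. Let $\xi=(\xi^0,\xi^1)$,
$\sigma=(\sigma^0,\sigma^1)$ and $H$ belong to $H^1(0,2\ell;\mathbb C^{2n})$ and
satisfy
\[
\sigma=\A\xi-H,\qquad e_j(\xi_j^0)'=\xi_j^1,\qquad
e_j(\sigma_j^1)'=\sigma_j^0,\qquad\xi^0(0)=0 .
\]
Put $\xi=0$ for $t<0$. Then for $0<h<\ell/2$,
\[
\|\xi(\cdot+h)-\xi\|_{L^2(-\infty,\ell/2)}\le
C\kappa^k\sqrt h\,\bigl(\|\xi\|_{L^2}+\|H\|_{H^1}\bigr),
\]
where $C=C(n,\ell)$ and $k=k(n)$ do not depend on the $e_j$.
\end{lemma}

\begin{proof}
a) \emph{Reduction to bounded support.} Let $\eta$ be a cutoff equal to $1$ on
$[0,\ell]$ and to $0$ near $2\ell$, and let $\sigma_*$ be the mean of $\sigma^1$.
Replace $\xi^0$ by $\eta\xi^0$ and $\sigma^1$ by $\eta(\sigma^1-\sigma_*)$, and
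define the new $\xi^1,\sigma^0,H$ by the equations. Then $\xi$ is unchanged on
$(0,\ell)$. The new $H$ differs from $\eta H$ by a combination, with coefficients
bounded by $\kappa$, of
\[
\eta'e_j\xi^0_j,\qquad\eta'e_j(\sigma^1-\sigma_*)_j,\qquad\eta\sigma_* .
\]
The function $e_j\xi_j^0$ vanishes at $0$ and has derivative $\xi^1_j$. The
function $e_j(\sigma^1-\sigma_*)_j$ has zero mean and derivative $\sigma_j^0$. So
the new $H$ has $H^1$ norm at most $C\kappa(\|\xi\|+\|H\|_{H^1})$. We may
therefore assume that the equations hold on $(0,\infty)$ and that all functions
vanish for large $t$.

b) \emph{A maximum principle.} Put
\[
\varrho=|\xi|+|\sigma|,\quad s_0=\sup|H|,\quad s_j=\sup|(\xi_j^0,\sigma_j^1)|,
\quad q_j=e_j\Re\sigma_j^1\overline{\xi_j^0}.
\]
Then $q_j'=\Re(\sigma_j^0\overline{\xi_j^0}+\sigma_j^1\overline{\xi_j^1})$. Hence
$|q_j'|\le s_j\varrho$ and $\sum_jq_j'\ge|\xi|^2-s_0|\xi|$. Fix $l\le n+1$ and let
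$s=s_0+\dots+s_{l-1}$. Since $\varrho\le2\kappa|\xi|+s_0$,
\begin{equation}\label{diff}
\sum_{j\ge l}q_j'\ge c\kappa^{-2}\varrho^2-C\kappa^2s^2 .
\end{equation}
Let $l\le n$. The ordering of the $e_j$ gives $|\sum_{j\ge l}q_j|\le e_l\varrho^2$.
Take $t_*\ge0$ and $L=2\kappa^2e_l/c$. Multiply \eqref{diff} by
$\exp(-|t-t_*|/L)$ and integrate by parts. There is no boundary term, because
$\xi^0(0)=0$. After absorption,
\[
\int_0^\infty\exp(-|t-t_*|/L)\,\varrho^2\,dt\le C\kappa^4Ls^2,\qquad\text{so}\qquad
\frac1{e_l}\int_{t_*}^{t_*+e_l}\varrho^2\,dt\le C\kappa^6s^2 .
\]
Both $(\xi_l^0,\sigma_l^1)$ and $e_l$ times its derivative are bounded by
$\varrho$. It follows that $s_l\le C\kappa^3(s_0+\dots+s_{l-1})$. By induction all
$s_l\le C\kappa^{3n}s_0$. Now \eqref{diff} with $l=n+1$ gives
$\sup\varrho\le C\kappa^{3n+2}s_0$.

c) \emph{Translations.} Let $\Delta\xi=\xi(\cdot+h)-\xi$. The differences satisfy
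the same equations on $(0,\infty)$, and therefore
\[
\Re\int_0^\infty\Delta\sigma\cdot\overline{\Delta\xi}\,dt
=-\Re\sum_j\Delta\sigma_j^1(0)\int_0^h\overline{\xi_j^1}\,dt\le2h\sup\varrho^2 .
\]
Hence $\int_0^\infty|\Delta\xi|^2\le4h\sup\varrho^2+h^2\|H'\|^2$. The interval
$(-h,0)$ contributes at most $h\sup\varrho^2$. Since $s_0\le C\|H\|_{H^1}$, the
lemma follows.
\end{proof}

\textbf{5.4. Uniform regularity of the homogenized solution.}

\begin{lemma}\label{reg}
If $\Omega$ is smooth, then $\omega(\cH u,h)\le K\sqrt h\,\cN$.
\end{lemma}

\begin{proof}
In this proof norms are taken over $\Omega$ or over a boundary collar. A quantity
is called \emph{controlled} if it is at most $K\cN$.

a) \emph{A pointwise coercive form.} Multiply \eqref{macro} by $\bar z$ and add
$(M_1u,M_1v)$ to both sides. On the left add also a small fixed multiple of
\[
(M_1\nabla u,M_1\nabla v)-2(M_1Du,M_1Dv)+(M_1\div u,M_1\div v),
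\]
which vanishes on $H^1_0$. By \eqref{cea} and Lemma \ref{struct}, the new
integrand has real part at least $c|\cH u|^2$ when $v=u$. After division by $c$
we obtain
\begin{equation}\label{sig}
(\sigma,\cH v)=0\quad(v\in H^1_0(\Omega)),\qquad\sigma=\A\cH u-H .
\end{equation}
Here $\|H\|_{H^1}$ is controlled, and $\A$ is a constant matrix with
$\Re\A\ge1$ and $|\A|\le K$. (We let $\A$ be the identity on the orthogonal
complement of the possible values of $\cH u$.) Standard elliptic regularity gives
$u\in H^2(\Omega)$. We use this only to justify the differentiations.

b) \emph{Tangential derivatives.} Let $X$ be any fixed smooth vector field
tangent to $\partial\Omega$, and put
$L_Xv=(X\cdot\nabla)v-(v\cdot\nabla)X+v\div X$. Then
$\div L_Xv=\div(X\div v)$, and therefore
\[
|\cH L_Xv-X\cdot\nabla\cH v|\le C|\cH v| .
\]
For $v\in C_0^\infty(\Omega)$, integration by parts and \eqref{sig} with the test
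function $L_Xv$ give $|(X\cdot\nabla\sigma,\cH v)|\le C\|\sigma\|\|\cH v\|$. By
density we may take $v=L_Xu\in H^1_0(\Omega)$. Coercivity now yields
\begin{equation}\label{tan}
\|X\cdot\nabla\cH u\|+\|X\cdot\nabla\sigma\|\le K\cN .
\end{equation}

c) \emph{The pressure.} Write $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ and
$p=M_2\sigma_2$. Equation \eqref{sig} reads
\begin{equation}\label{strong}
\nabla p=M_0\sigma_0-M_1\div\sigma_1 .
\end{equation}
We claim that for $X$ as in b),
\begin{equation}\label{press}
X\cdot\nabla p=M_0r_0+M_1r_1,\qquad\|r_0\|_{H^1}+\|r_1\|\le K\cN .
\end{equation}
Let $\mathcal Pf$ be the zero-mean pressure of the Stokes problem in $\Omega$
with force $f$ and zero boundary data. This operator is a left inverse of the
gradient modulo constants. It is bounded from $H^{-1}$ to $L^2$ and from $L^2$ to
$H^1$ \cite[Chapter IV]{Ga}. Applying $X\cdot\nabla+(\nabla X)^T$ to
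\eqref{strong}, we get $\nabla(X\cdot\nabla p)=M_0f_0+M_1f_1$, where $\|f_0\|$
and $\|f_1\|_{H^{-1}}$ are controlled by \eqref{tan}. So $X\cdot\nabla p$ equals
$M_0\mathcal Pf_0+M_1\mathcal Pf_1$ plus its mean. The mean has the required form
too, since $\int_\Omega\div X=0$ and hence
\[
\int_\Omega X\cdot\nabla p=-\int_\Omega
(M_0\mathcal P\sigma_0-M_1\mathcal P\div\sigma_1)\div X .
\]

d) \emph{The normal direction.} In a collar write $x=x'+t\nu(x')$, where
$x'\in\partial\Omega$, $\nu$ is the inward normal and $0<t<2\ell$. Then
$\nabla=\nu\partial_t+\nabla'$ and $\partial_t\nu=0$, and the components of
$\nabla'$ are tangent fields. Write $\div'$ for the divergence formed with
$\nabla'$. Let $\mathcal R$ be the class of functions $r$ for which
$\|r\|+\|\partial_tr\|$ is controlled. Put
\[
U=u+\nu\int_0^t\div'u\,dt',\qquad
\cH_\nu U=(M_0U,\ M_1\partial_tU\otimes\nu,\ M_2\,\nu\cdot\partial_tU).
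\]
Then $U=0$ at $t=0$ and $\nu\cdot\partial_tU=\div u$. By \eqref{tan},
\begin{equation}\label{rem}
\cH u-\cH_\nu U=\Bigl(-M_0\nu\int_0^t\div'u\,dt',\ \
M_1(\nabla'u-\div'u\;\nu\otimes\nu),\ \ 0\Bigr)\in\mathcal R .
\end{equation}
Next, \eqref{strong}, \eqref{tan} and \eqref{press} give
\[
M_0\sigma_0-\partial_t(M_1\sigma_1\nu+\nu M_2\sigma_2)
=M_1\div'\sigma_1+\nabla'p=M_0r_0+M_1r_1,
\]
with new $r_0,r_1$ satisfying the bound in \eqref{press}. Put
\[
\sigma^\sharp=\Bigl(\sigma_0-r_0,\ \ \sigma_1+\int_0^tr_1\,dt'\otimes\nu,\ \ \sigma_2\Bigr).
\]
Then
\begin{equation}\label{normal}
M_0\sigma_0^\sharp=\partial_t(M_1\sigma_1^\sharp\nu+\nu M_2\sigma_2^\sharp),
\qquad\sigma^\sharp=\A\cH_\nu U-H^\sharp,\qquad H^\sharp\in\mathcal R .
\end{equation}

Fix $x'$ and write $\cH_\nu U=\Gamma_0U+\Gamma_1\partial_tU$. The maps $\Gamma_0$
and $\Gamma_1$ on $\mathbb C^6$ are injective, do not depend on $t$, and have
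orthogonal ranges. The first equation in \eqref{normal} says that
$\Gamma_0^*\sigma^\sharp=\partial_t\Gamma_1^*\sigma^\sharp$. By simultaneous
diagonalization there are a basis $b_1,\dots,b_6$ and numbers
$e_1\ge\dots\ge e_6>0$ such that the twelve vectors $e_j\Gamma_0b_j$,
$\Gamma_1b_j$ are orthonormal. The components of $\cH_\nu U$, $\sigma^\sharp$ and
$H^\sharp$ along these vectors satisfy the hypotheses of Lemma \ref{ode}, with
$n=6$ and with $\A$ compressed to their span.

Apply that lemma and integrate its square over $x'$. Functions in $\mathcal R$,
extended by zero to $t<0$, obey the same bound. By \eqref{rem}, a shift by $h$ in
$t$ thus changes $\cH u$ by at most $K\sqrt h\,\cN$ in $L^2(\{t<\ell/2\})$. By
\eqref{tan}, tangential shifts and shifts in the interior change it by at most
$Kh\cN$. A partition of unity and \eqref{mod} transfer these bounds to Cartesian
coordinates.
\end{proof}

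By Lemma \ref{reg}, $\delta\le K\sqrt\ep\,\cN$ in Lemma \ref{red}. Multiplication
by $\sqrt\Lambda$ and Plancherel's theorem prove Theorem \ref{T2}. \qed

\parag{Proof of Theorem \ref{T3}}

\textbf{6.1. Regularity by dilations.} Let $\Omega$ be convex, and let $x_0$
range over a fixed ball in $\Omega$. Put $x_t=x_0+e^t(x-x_0)$ and consider the
unitary group $\cD_tg(x)=e^{3t/2}g(x_t)$. A dilation about one centre followed by
the inverse dilation about another is a translation. Every translation by a
small vector $\xi$ arises in this way with $t\le C|\xi|$. Hence, for small $h$,
\begin{equation}\label{dil}
\omega(g,h)\le2\sup_{x_0}\ \sup_{0\le t\le Ch}\|\cD_tg-g\| .
\end{equation}

\begin{lemma}\label{conv}
Suppose that the entries of $Z$ lie in a sector $|\arg\zeta-\theta_0|\le\theta$,
and that $\beta>0$ and $\theta+\pi\beta<\pi/2$. Then
\[
\omega(g,h)^2\le K\cN^2h^{2\beta}/\cos(\theta+\pi\beta),
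\]
where $K$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ the function $v(x)=u(x_t)$ belongs to $H^1_0(\Omega)$. By Lemma
\ref{struct}, $\|NJv-\cD_tg\|\le Kt\cN$. A change of variables gives
$|(F,v-u)|\le Ct\|F\|_{H^1}\|u\|$. So by \eqref{macro} and \eqref{apr}, the
function $\varphi(t)=(Zg,\cD_tg)$ satisfies
\begin{equation}\label{lip}
|\varphi(t)-\varphi(0)|\le K\cN^2\min\{t,1\},\qquad t\ge0 .
\end{equation}
Write $\cD_t=\int e^{\ii t\xi}\,d\mathsf E(\xi)$, and put
$d\mu=d(Zg,\mathsf Eg)$ and $d\mu_0=d\|\mathsf Eg\|^2$. Integration of
\eqref{lip} against $re^{-rt}\,dt$ gives
\[
\Bigl|\int\frac{\ii\xi}{r+\ii\xi}\,d\mu\Bigr|\le K\cN^2\min\{1,1/r\}.
\]
With $\gamma=2\beta$ it follows that
\[
\Bigl|\int m_R\,d\mu\Bigr|\le\frac{K\cN^2}{\gamma(1-\gamma)},\qquad
m_R(\xi)=\int_0^R\frac{\ii\xi}{r+\ii\xi}\,r^{\gamma-1}dr .
\]
As $R\to\infty$, $m_R(\xi)\to\pi(\ii\xi)^\gamma/\sin\pi\gamma$. For $\xi>0$ the
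argument $\arctan(r/\xi)$ of the integrand increases with $r$. Hence $\arg m_R$
increases with $R$ from $0$ to $\pi\gamma/2$. The case $\xi<0$ is conjugate.
Since $Z$ commutes with $\mathsf E$ and its entries have modulus at least one,
\[
\Re\Bigl(e^{-\ii\theta_0}\int m_R\,d\mu\Bigr)\ge
\cos(\theta+\pi\beta)\int|m_R|\,d\mu_0 .
\]
By Fatou's lemma, $\int|\xi|^\gamma d\mu_0\le K\cN^2/\cos(\theta+\pi\beta)$.
Finally $\|\cD_tg-g\|^2\le4t^\gamma\int|\xi|^\gamma d\mu_0$, and \eqref{dil}
applies.
\end{proof}

\textbf{6.2. The error estimates.}

\textbf{I.} By \eqref{Z} we may take $\theta=|\arg z|\le\pi/2-1/|z|$ and
$\beta=1/(2\pi|z|)$. Then
\[
\omega(g,\ep)\le K\cN\ep^{1/(2\pi|z|)}\le C_nK|z|^n|\ln\ep|^{-n}\cN,
\]
and Lemma \ref{red} gives part (I).

\textbf{II.} If $\alpha_\tau=0$, the entry $z^2$ of $Z$ plays no role. Then Lemma
\ref{conv} applies with $\theta=\pi/4$ and any $\beta<1/4$.

In the general case choose $i$ with $a_i=a_+$. The function $w$ solves problem
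\eqref{hom} without inertia, with the force $F'+F''$, where
\[
F'=F-z^2\alpha_\tau\rho u_i,\qquad F''=-z^2\alpha_\tau\rho(w-u_i).
\]
By \eqref{cell}, \eqref{apr} and the hypothesis on $\alpha_\tau$,
\[
\|F'\|_{H^1}\le K\|F\|_{H^1},\qquad
\|F''\|\le K\alpha_\tau\ep(a_-\Lambda)^{-1/2}\|F\|\le K\ep^{1/4}\|F\| .
\]
The hypothesis and \eqref{F0} also show that dropping inertia changes $\Lambda$
and the norm $\|\cG\cdot\|$ only by factors depending on $L$. Apply Lemma
\ref{conv} to the solution with the pair $F'$ as force, and \eqref{apr} to the
solution with force $F''$. We get $\omega(g,\ep)\le K\ep^\beta\cN$, and Lemma
\ref{red} gives part (II). \qed

\parag{Proof of Theorem \ref{T4}}

Constants may now depend on the fixed parameters, and $c\le\Lambda\le C$. By
\eqref{K1} and \eqref{Z}, problem \eqref{biot} is coercive, so it has a unique
solution, of norm at most $K\|F\|$. Let $u^0=(u_s,u_f)$ be its phase averages.
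For a pair $v$ put $\cH^0v=(v_s,v_f,\nabla v_s,\div v_f)$.

\sub{7.1. Regularity in Biot's model.}

\begin{lemma}\label{breg}
$\omega(\cH^0u^0,h)\le K\sqrt h\,\|F\|_{H^1}$.
\end{lemma}

\begin{proof}
a) \emph{Pressure and skeleton.} Let $p=-(\alpha_p+z\alpha_\nu)\vartheta$ be the
pore pressure. The test triples $(0,0,V_f\varphi)$ with
$\varphi\in C_0^\infty(\Omega)$ give $\|p\|_{H^1(\Omega)}\le K\|F\|$. The triples
$(0,U',0)$ show that $U$ is a fixed linear function of $Du_s$ and $p$. The
triples $(u_s',0,0)$ then give Lam\'e's system
\[
-\div(\A^sDu_s)=f,\qquad\|f\|\le K\|F\| .
\]
Here $\A^s$ is the real symmetric tensor of the form
\[
\min_U\int_{Y_s}\bigl(\alpha_\lambda|S+D_yU|^2+\alpha_\eta|\tr S+\div_yU|^2\bigr)dy,
\]
which is positive definite by \eqref{K1}.

In a smooth domain, $\|u_s\|_{H^2}\le C\|f\|$. In the cube we use Savar\'e's
argument. Let $A$ be the Hermitian form of the system and let $v(x)=u_s(x_t)$.
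Then $A(v,v)=e^{-t}A(u_s,u_s)$, so
\[
A(u_s-v,u_s-v)\le2\Re(f,u_s-v)\le Ct\|f\|^2 ,
\]
and \eqref{dil} applies. In both cases $\omega(\nabla u_s,h)\le K\sqrt h\|F\|$.
The same bound holds for $\div u_f$, which is a linear function of $p$ and
$Du_s$. It remains to bound $v=u_f-u_s$ in $H^1(\Omega)$.

b) \emph{Darcy's law.} Let $W_n$ be real orthonormal eigenfunctions of the form
$\|D_yW\|^2$ on the solenoidal fields in $H^1_0(Y_f)$, with eigenvalues
$\lambda_n>0$. Put $c_n=m_f^{-1/2}\int W_n\,dy$. Testing with $(0,0,\varphi W_n)$
gives
\begin{gather*}
v=\KK(F_f-\nabla p-z^2\alpha_\tau\rho_fu_s),\\
\KK=\sum_n\kappa_n\,c_n\otimes c_n,\qquad
\kappa_n=(z^2\alpha_\tau\rho_f+z\mu_1\lambda_n)^{-1}.
\end{gather*}
We have $\sum|c_n|^2\le3$, and the $c_n$ span $\RR^3$ by Lemma \ref{bog}. The
arguments of the $\kappa_n$ differ by at most $|\arg z|$, so
$\Re\kappa_n\bar\kappa_l\ge|\kappa_n\kappa_l|/|z|$. Hence
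$\Re(\bar\kappa_1\KK)\ge K^{-1}$. For every complex symmetric matrix $S$,
\[
\tr\bigl(\KK S\,\overline{\KK S}\bigr)
=\sum_{n,l}\kappa_n\bar\kappa_l\,|c_n\cdot Sc_l|^2\ge K^{-1}|S|^2 .
\]

Let $\mathcal X$ be the space of fields in $H^1(\Omega)$ with zero normal trace.
Every $v\in\mathcal X$ satisfies
\[
\int_\Omega\tr(\nabla v\,\overline{\nabla v})\le\|\div v\|^2+C\|v\|^2_{L^2(\partial\Omega)}.
\]
For smooth domains this follows from \cite[Theorem 3.1.1.1]{Gr}. In the cube it
is an equality with $C=0$, as one sees by expanding $v_l$ in sines of $x_l$ and
cosines of the other variables. Take for $S$ the symmetric part of
$\nabla(\KK^{-1}v)$ and use the trace inequality. We obtain
\begin{equation}\label{dc}
\|v\|_{H^1}\le K\bigl(\|v\|+\|\div v\|+\|\curl\KK^{-1}v\|\bigr),\qquad v\in\mathcal X,
\end{equation}
with norms over $\Omega$. For $v=u_f-u_s$ the right side is at most
$K\|F\|_{H^1}$. So we only need to know that this $v$ lies in $H^1$.

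In a smooth domain this is the $H^2$ regularity of the conormal problem for $p$.
In the cube, $(\div,\curl)$ is an isomorphism of $\mathcal X$ onto the product of
the zero-mean functions and the solenoidal fields in $L^2$
\cite[Chapter I, \S3]{GR}. The matrices $\KK_t=t\KK+(1-t)\kappa_1\mathbb I$,
$0\le t\le1$, have the same structure as $\KK$ and also satisfy \eqref{dc}. So
the operators $(\div,\curl\KK_t^{-1})$ are semi-Fredholm, and they all have index
zero. They are injective even on $L^2$ fields with zero normal trace. Indeed, a
field in the kernel is $\KK_t\nabla\pi$ with $(\KK_t\nabla\pi,\nabla\pi)=0$. Hence
they are isomorphisms, and $v$ coincides with the solution in $\mathcal X$ that
has the same data.
\end{proof}

\textbf{7.2. Comparison with model $\mathbf H^\ep$.} By Lemma \ref{bog} there is
a bounded linear extension $U\mapsto\widehat U$, from zero-mean fields in
$H^1(Y_s)$ to $H^1(Y)$, such that $\Pi\widehat U=0$ and $\div\widehat U$ is
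constant in $Y_f$. This constant equals $-m_f^{-1}\int_{Y_s}\div U$. Every field
in $H^1(Y)$ with phase averages $u$ has a unique representation
\[
u_s+W+\ep\widehat U+\ep\cB h,
\]
where $W\in H^1_0(Y_f)$ is solenoidal, $\av W_f=u_f-u_s$, and $h\in L^2(Y_f)$ has
zero mean.

In these variables $G_J$ is the sum of three terms. The first is expression
\eqref{G0}, with $S_s$ and $\tr S_f$ in place of $Du_s$ and $\div u_f$. The
second is $(0,0,\sqrt{b_f}\,h)$. The third has norm at most
$C\ep(\|U\|_{H^1}+\|h\|+|S_f|)$. So the cell problem is an $O(K\ep)$ perturbation
of a coercive problem independent of $\ep$. In that problem $h=0$, because $h$ is
orthogonal to constants, and what remains is the cell problem of \eqref{biot}.
Let $N^0J$ and $W_J^0$ be the resulting values of $\cG^0$ and $u_s+W$. They depend
only on $u$, $S_s$ and $\tr S_f$, and
\begin{equation}\label{pert}
\|NJ-N^0J\|_Y+\|W_J-W_J^0\|_Y\le K\ep|J|,
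\end{equation}
where $|J|$ is the Euclidean norm. Moreover $g^0=N^0Ju^0$ and $w^0=W^0_{Ju^0}$.

Let $\delta_0=\sqrt\ep\,\|F\|_{H^1}$ and $u^*=\phi_\ep*P_tu^0\in H^1_0(\Omega)$,
with $t=C\ep$. Inequality \eqref{piola} holds for $\cH^0$ as well. So Lemma
\ref{breg} gives
\[
\|\cH^0(u^*-u^0)\|+\ep\|\cH^0u^*\|_{H^1}\le K\delta_0 .
\]
For a pair $v\in H^1_0(\Omega)$ we have $\|\cH^0v\|\le C\|NJv\|$. This follows
from \eqref{cell}, \eqref{F} and the identity
$m_s\div v_s+m_f\div v_f=\int_Y\tr\cE W_{Jv}\,dy$. By \eqref{macro} and
\eqref{biot},
\begin{align*}
(ZNJ(u^*-u),NJv)={}&(Z(N-N^0)Ju^*,NJv)+(ZN^0Ju^*,(N-N^0)Jv)\\
&+(ZN^0J(u^*-u^0),N^0Jv).
\end{align*}
Each term on the right is at most $K\delta_0\|NJv\|$. For the second term, first
integrate by parts to move the derivatives off $v$, and then use \eqref{pert}.
Taking $v=u^*-u$ and using \eqref{F} and \eqref{pert}, we obtain
\[
\|g-g^0\|+\|w-w^0\|\le K\delta_0 .
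\]
With Lemma \ref{breg} this gives $\omega(g,\ep)\le K\delta_0$. Lemma \ref{red}
completes the proof. \qed

\parag{Proof of Theorem \ref{T5}}

We return to the time variable. Let $\zeta(t)\not\equiv0$ be smooth and vanish
near $t=0$. The Fourier transform of a smooth density on the sphere tends to zero
at infinity. So for smooth $\varphi_1$ and smooth periodic $\varphi_2$,
\begin{equation}\label{equi}
\int_{\partial\Omega}\varphi_1(x)\varphi_2(x/\ep)\,dS\to
\int_{\partial\Omega}\varphi_1\,dS\int_Y\varphi_2\,dy .
\end{equation}

\textbf{I.} Take $F=\rho\zeta''\mathbf e_1$, $\alpha_\tau=1$ and $b=0$. Fix $\ep$
and let $\alpha_\lambda=\alpha_\mu\to0$. Then $\Lambda\to1$. By Theorem \ref{T1}
we may pass to the limit in \eqref{micro} and \eqref{hom}, and both solutions
converge weakly to $\zeta\mathbf e_11_\Omega$. Hence
$\sup\mathrm{Err}_0\ge c\|\cT1_\Omega-1_\Omega\|$. By \eqref{equi}, at least
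$c\ep^{-2}$ cells have their centres within $\ep/4$ of the sphere. Each of them
contributes at least $c\ep^3$ to the square of the last norm.

\textbf{II.} Let $\mathbb W(y)\xi$ minimize $\|D_yW\|$ among solenoidal
$W\in H^1_0(Y_f)$ with $\av W_f=\xi$. There is a matrix $R$ such that
$(D_y\mathbb W\xi,D_yW')_Y=m_fR\xi\cdot\av{W'}_f$ for all real solenoidal
$W'\in H^1_0(Y_f)$. The field $v=\mathbf e_3\times x$ is solenoidal and tangent to
the sphere. Put
\[
F_f=\mu_1\zeta'Rv,\qquad F_s=-m_fF_f/m_s .
\]
Then $u_s=0$, $U=0$, $W=\zeta(t)\mathbb W(y)v(x)$ solves \eqref{biot}.

Let $e=w^\ep-W(x,x/\ep,t)$, and take norms over $\Omega\times(0,T)$. The field
$v$ is smooth, and the cells that meet $\partial\Omega$ have total volume
$O(\ep)$. So Theorem \ref{T4} gives $\|e\|+\ep\|De\|\le C\sqrt\ep$. By Korn's
inequality, $\|\nabla e\|\le C\ep^{-1/2}$.

The function $\mathbb W\xi$ solves a Stokes system. It is therefore smooth in
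$Y_f$, and it is not identically zero if $\xi\ne0$. Hence
$|\mathbb W(y)v(x)|^2\ge\varphi_1(x)\varphi_2(y)$ on $\partial\Omega\times Y$ for
some nonzero smooth $\varphi_1,\varphi_2\ge0$. Since $w^\ep=0$ on
$\partial\Omega$, relation \eqref{equi} and the trace inequality yield
\[
c\le\|e\|^2_{L^2(\partial\Omega\times(0,T))}\le C\|e\|\bigl(\|e\|+\|\nabla e\|\bigr)
\le C\ep^{-1/2}\|e\| .
\]
This is the argument by which the rate in Darcy's law is seen to be sharp,
compare \cite{Sh}. \qed

\end{document}
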